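\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title[Non-degeneracy of primitive potentials]{Non-degeneracy of potentials associated to braid semigroups.}
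\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under some restrictions, Abrikosov attached to an element $b$ of a doubled braid semigroup a finite-dimensional family of quivers with potential, compatible with the mutations that come from braid relations. We extend the construction to every symmetric generalized Cartan matrix and every $b$, and ask when it is compatible with \emph{all} mutations.

In the simply laced case we prove that the potentials of all powers of $b$ are non-degenerate in exactly two situations. Either the type is finite and both halves of $b$ have a power divisible by the Garside element, or the type is affine and both halves are regular translations. The first situation is also exactly the Jacobi-finite one.

For a simple simply laced group $G$ not of type $A_2$, we show that the quiver of $G^{w_0,w_0}/\operatorname{Ad}H$ has a unique non-degenerate potential up to right-equivalence.
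\end{abstract}

\maketitle

\section{Introduction.}

A symmetric generalized Cartan matrix $C$ is the same thing as a finite graph $\Gamma$ without loops, in which distinct vertices $\al,\be$ are joined by $-C_{\al\be}$ edges. Let $\Pi$ be the set of vertices. The braid semigroup $B_\Gamma$ has generators $s_\al$, $\al\in\Pi$, and relations
$$
s_\al s_\be=s_\be s_\al\ \text{ if } C_{\al\be}=0,\qquad s_\al s_\be s_\al=s_\be s_\al s_\be\ \text{ if } C_{\al\be}=-1.
$$
Elements of the Weyl group lift to $B_\Gamma$ through their reduced words. If $\Gamma$ is a Dynkin diagram, the lift of the longest element $w_0$ is the Garside element $\Delta$. If $\Gamma$ is affine, a translation in the Weyl group is \emph{regular} when it fixes no real root. An element $b=(b_+,b_-)$ of $\BB_\Gamma=B_\Gamma\times B_\Gamma$ is written as a word in \emph{positive} letters $s_\al$ and \emph{negative} letters $s_{\bar\al}$.

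\medskip
Fock and Goncharov \cite{FG} associated a quiver to each such word $x$. Closing it up cyclically gives a quiver $Q(\widetilde x)$. Abrikosov \cite{A17} equipped $Q(\widetilde x)$ with a finite-dimensional family of \emph{primitive} potentials, and proved that braid relations act on them by mutations in the sense of \cite{DWZ}. He assumed that $\Gamma$ has no multiple edges, that each vertex occurs in $x$ at least three times, and a connectedness condition. His theorem attaches $CY_3$ categories to $b$.

Braid relations account for only finitely many seeds of the cluster variety of $b$. To serve all the seeds, the potential must be \emph{non-degenerate}: no sequence of mutations may produce a $2$-cycle that cannot be cancelled. This is not addressed in \cite{A17}, and it can fail, for instance for $b=(s_1s_2)^3$ in type $A_2$. Our main theorem removes the restrictions of \cite{A17} and determines when non-degeneracy holds for $b$ and all its powers. Passing to subgraphs, we may assume that $\Gamma$ is connected and that each vertex occurs in $b$.

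\begin{theorem}\label{main}
Let $\Gamma$ be a connected graph without loops, let $b=(b_+,b_-)\in\BB_\Gamma$ involve every vertex, and let $q\in H^1(\Gamma,\CC^\times)$.
\begin{enumerate}[label=(\roman*)]
\item Each word $x$ for $b$ gives a quiver with potential $(Q(\widetilde x),W_x)$ depending on $q$. If two words differ by a braid relation, these are right-equivalent or related by a mutation. Write $W_b$ for any of the $W_x$.
\item The potential $W_b$ is Jacobi-finite if and only if
\begin{itemize}
\item[\rm(D)] $\Gamma$ is Dynkin, and $\Delta$ divides a power of $b_+$ and a power of $b_-$.
\end{itemize}
In this case $W_b$ is non-degenerate.
\item Suppose $\Gamma$ has no multiple edges. Then $W_{b^m}$ is non-degenerate for all $m\geq1$ if and only if either {\rm(D)} holds or
\begin{itemize}
\item[\rm(A)] $\Gamma$ is affine, and $b_+$ and $b_-$ are lifts of regular translations.
\end{itemize}
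\item If $\Gamma$ is Dynkin and $\Delta$ divides $b_+$ and $b_-$, then $W_b$ is rigid. If moreover $\Gamma\neq A_2$, every non-degenerate potential on $Q(\widetilde x)$ is right-equivalent to $W_x$.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 1.1]{A17}, and its proof reorganizes the local computations of that paper. The substance of the theorem is in the other parts. Their closest predecessors concern words that are \emph{not} closed up. There, rigidity was proved for reduced words in \cite{BIRSm} (see also \cite{Ku}), and for plabic fences non-degeneracy and uniqueness are proved in \cite{CG} and \cite{C26}. Closing up creates cycles that wind around the word, and these are the whole difficulty. For quivers of local systems on surfaces, see \cite{L,GLS,A18}. Hua and Zhou \cite{HZ} recently showed that two rigid potentials on a quiver are right-equivalent; part (iv) gives uniqueness in the larger class of non-degenerate ones.

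\medskip
The proof rests on a description of the Jacobian algebra by reflection functors for the preprojective algebra (Proposition \ref{jac}), in the spirit of \cite{BIRSc,BIRSm}. To prove non-degeneracy we use gradings and the trace space, following de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV}, who treated certain McKay and del Pezzo quivers. In affine type we also follow non-nilpotent modules through mutations. To prove degeneracy we find a simple module that the braid carries back onto itself, and convert it into a $2$-cycle by a maximal green sequence.

\medskip
In finite type the theorem applies to quotients $G^{u,v}/\operatorname{Ad}H$ of double Bruhat cells. Condition (D) holds when each of $u,v$ is $w_0$ or a Coxeter element. It fails for $u=s_2s_1s_3s_2$ in type $A_3$. For the big cell, outside type $A_2$, part (iv) shows that the category of \cite{A17} is the only one given by a non-degenerate potential.

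In type $\widehat A_n$ the quivers are those of dimer models on a torus \cite{FM}. In all affine types Theorem \ref{affine} gives a sufficient condition for a single $b$ which is weaker than (A). It shows that $W_b$ can be non-degenerate while some $W_{b^m}$ is not, so the powers in (iii) cannot be omitted. We do not obtain a necessary and sufficient condition for a single $b$, and we do not prove (iii) for graphs with multiple edges.

\medskip
Section 2 contains general lemmas on graded quivers with potential. Section 3 gives the construction and proves (i). Section 4 computes the Jacobian algebras and proves (ii). Section 5 proves (iv) and the sufficiency in (iii), and section 6 proves the necessity.

\section{Quivers with potential and their gradings.}

\subsection{Generalities.}
We work over $\CC$, use the language of \cite{DWZ}, and compose paths from right to left. A quiver with potential (QP) is considered up to right-equivalence and trivial summands. We cancel $2$-cycles by the following rule. If $W=r(a-P)+W'$, where the arrow $r$ occurs in neither $P$ nor $W'$ and the arrow $a$ does not occur in $P$, we may delete $r,a$ and replace $W$ by $W'|_{a=P}$. Indeed, substitute $a\mapsto a+P$, and then absorb the remaining terms containing $a$ into $r$.

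Let $k$ be a vertex with no loop. The premutation $\widetilde\mu_k$ adds an arrow $[ba]$ for each path $ba$ through $k$, replaces each arrow $a$ at $k$ by a reversed arrow $\bar a$, and takes $W$ to $[W]+\sum[ba]\bar a\bar b$. If no arrow at $k$ occurs in the quadratic part of $W$, we say that the two QPs are \emph{related by a mutation}. This is the mutation of \cite{DWZ} whenever the latter is defined. For the associated equivalences of categories see \cite{KY}, and \cite{Ke} when loops or $2$-cycles are present.

A QP is \emph{non-degenerate} if its reduced part and all iterated mutations of it have no loops or $2$-cycles. Let $\widehat J$ denote the completed Jacobian algebra. We use the following facts.

\begin{enumerate}[label=(Q\arabic*)]
\item The restriction of a non-degenerate QP to a full subquiver is non-degenerate \cite{L}.
\item A chordless oriented cycle occurs in every non-degenerate potential \cite[\S2]{GLS}. The zero potential on a quiver with an oriented cycle is degenerate. For the latter, restrict to the vertices of a shortest cycle, and shorten it repeatedly by mutating at a vertex and deleting that vertex.
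\item Let $\widehat J'$ belong to the mutation at $k$, and let $e$ be the sum of the vertices other than $k$. Then $ba\mapsto[ba]$ induces an isomorphism $e\widehat Je\cong e\widehat J'e$. It also induces an isomorphism of \emph{deformation spaces}, that is, of the quotients of $\widehat J$ and $\widehat J'$ by the closed span of commutators and vertices \cite[Propositions 6.1, 6.9]{DWZ}.
\end{enumerate}
A QP is \emph{rigid} if its deformation space is zero.

\subsection{Graded potentials.}
Suppose that $Q$ has no loops, that every arrow has two integer weights, its \emph{degree} and its \emph{winding}, and that $W$ is homogeneous of degree $2$ and winding $0$. Such gradings pass to reduced parts and to mutations, with $[ba]$ having the weights of $ba$; see \cite[\S6]{AO} and \cite{TV}. So the isomorphisms in (Q3) are graded.

Let $J\subset\widehat J$ be the span of the homogeneous elements. We assume that $J$ is \emph{locally finite}: its part of degree $\leq d$ is finite-dimensional for every $d$. Then $J$ is generated by vertices and arrows. Note that
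\begin{equation}\label{span}
J=\CC k+\sum a\,(eJe)\,b,
\end{equation}
where $a,b$ run over $1$ and the arrows at $k$. Hence local finiteness, finite dimension and polynomial growth of $J$ are preserved by mutation.

The first lemma is a variant of the method of \cite{TV}.

\begin{lemma}\label{twocycle}
Suppose all oriented cycles of $Q$ have degree $\geq2$ and $W$ is degenerate. Then some iterated mutation $(Q',W')$ has vertices $i,j$ joined by arrows in both directions, such that all $2$-cycles on $\{i,j\}$ have degree $\geq2$ and $W'$ restricts to zero on $\{i,j\}$. In particular, $W$ is not Jacobi-finite.
\end{lemma}

\begin{proof}
Mutate until a $2$-cycle first appears in the reduced QP. There are no loops and $W'$ has no quadratic part, so cycles occurring in elements of the Jacobian ideal have length $\geq3$. Thus each $2$-cycle is nonzero in the deformation space, and by (Q3) it has degree $\geq2$. All longer cycles on $\{i,j\}$ then have degree $\geq4$, and cannot occur in $W'$. So $J'$ surjects onto the infinite-dimensional path algebra of this subquiver.
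\end{proof}

Now consider finite-dimensional ungraded $J$-modules. Let $S_i$ be the simple module at a vertex $i$. Call a module \emph{mobile} if no $S_i$ is among its composition factors. Call $J$ \emph{separated} if $\Ext^1(M,S_i)=\Ext^1(S_i,M)=0$ for all $i$ and all simple mobile $M$. In that case every module is the direct sum of a mobile module and a module filtered by the $S_i$.

For a module $M$ and $D\in GL_r(\CC)$, let $M\otimes D$ be the space $M\otimes\CC^r$, on which an element $f$ of winding $n$ acts as $f\otimes D^n$.

\begin{lemma}\label{separated}
If $J$ is separated, then so is the algebra $J'$ of its mutation at $k$. There is an exact equivalence between mobile $J$-modules and mobile $J'$-modules that commutes with the operations $\otimes D$.
\end{lemma}

\begin{proof}
The functor $M\mapsto eM$ is an equivalence from modules with no submodule or quotient $S_k$ to $eJe$-modules. Its inverse sends $X$ to the quotient of $Je\otimes_{eJe}X$ by its largest submodule supported at $k$. The same holds for $J'$, so (Q3) gives an additive equivalence $M\leftrightarrow M'$ between such modules. It matches the $S_j$ for $j\neq k$, and it matches simple mobile modules.

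Let $M'$ be simple mobile. An extension between $M'$ and $S_j$, $j\neq k$, in either order, corresponds to a $J$-module with composition factors of both kinds. That module decomposes, so the extension splits. For $j=k$, consider the complex
$$
M_k\xrightarrow{\ \mathsf b\ }M_{\rm out}\xrightarrow{\ \mathsf c\ }M_{\rm in}\xrightarrow{\ \mathsf a\ }M_k
$$
of \cite[\S10]{DWZ}, in which $\mathsf c$ is the matrix of the derivatives $\partial_{[ba]}[W]$. The standard projective presentations of the left and right simple modules at $k$ \cite[\S3]{BIRSm} identify its two middle homologies with $\Ext^1(S_k,M)$ and $\Ext^1(M,S_k)^*$. Both vanish. For the premutated QP we have $\mathsf b'\mathsf a'=-\mathsf c$ and $\mathsf c'=\mathsf b\mathsf a$. By simplicity $\mathsf a,\mathsf a'$ are onto and $\mathsf b,\mathsf b'$ are injective. Hence
$$
\ker\mathsf c'=\ker\mathsf a=\im\mathsf c=\im\mathsf b',\qquad \im\mathsf c'=\im\mathsf b=\ker\mathsf c=\ker\mathsf a',
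$$
and $J'$ is separated. The exact functors $M\mapsto eM$ now identify both categories of mobile modules with the category of $eJe$-modules having no composition factor $S_j$. They commute with $\otimes D$.
\end{proof}

\section{Quivers with potentials from arbitrary words.}

\subsection{Construction.}
Let $x=x_1\cdots x_N$ be a word involving every vertex of $\Gamma$. The letter in position $p$ lies between the \emph{gaps} $p-1$ and $p$, and gap $N$ is identified with gap $0$. Take a copy of the resulting circle for each $\al\in\Pi$. Following \cite{A17}, we call it the $\al$-\emph{perch}. The letters $s_\al,s_{\bar\al}$ cut it into \emph{chambers}, which are the vertices of our quiver. Write $(\al,t)$ for the chamber of the $\al$-perch containing the gap $t$.

Put $(\so,\ta)=(p,p-1)$ if $x_p$ is positive, and $(\so,\ta)=(p-1,p)$ if it is negative. If $x_p$ lies on the $\ga$-perch, it gives a \emph{horizontal} arrow $h_p:(\ga,\so)\to(\ga,\ta)$. Put $h_{p,\ga}=h_p$, and for $\al\neq\ga$ let $h_{p,\al}$ be the trivial path at $(\al,\so)=(\al,\ta)$.

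Orient $\Gamma$, and represent $q$ by numbers $q_e\in\CC^\times$ on the edges. For each edge $e:\al\to\be$ add \emph{diagonal} arrows
$$
a_{e,t}:(\al,t)\to(\be,t)\quad(0\leq t<N),\qquad r_{e,p}:(\be,\ta)\to(\al,\so)\quad(1\leq p\leq N).
$$
With the convention $a_{e,N}=q_ea_{e,0}$, define
\begin{equation}\label{W}
W_x=\sum_{e,p}r_{e,p}\,\rho_{e,p},\qquad
\rho_{e,p}=\begin{cases}h_{p,\be}\,a_{e,p}-a_{e,p-1}\,h_{p,\al}&\text{if $x_p$ is positive},\\
a_{e,p}\,h_{p,\al}-h_{p,\be}\,a_{e,p-1}&\text{if $x_p$ is negative}.\end{cases}
\end{equation}

\begin{definition}
The reduced part of this QP is denoted by $(Q(\widetilde x),W_x)$, and $W_x$ is called a \textbf{primitive potential}.
\end{definition}

We compute the reduced part one edge $e:\al\to\be$ at a time. Say that $s_\al,s_{\bar\be}$ have type I and $s_\be,s_{\bar\al}$ have type II. The terms of the other letters cancel at once. A letter of type I expresses $a_{e,p}$ through $a_{e,p-1}$, and a letter of type II does the opposite.

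If both types occur, the letters form $2l$ maximal runs of alternating types around the circle. After cancellation there remain one arrow $a$ at each passage from II to I and one arrow $r$ at each passage from I to II. The horizontal arrows of a run and the two diagonal arrows at its ends form an oriented cycle, which we call a \emph{face}. The potential is a combination of all faces, with nonzero coefficients $c_F$ satisfying
\begin{equation}\label{q}
q_e=(-1)^l\prod_{F\text{ of type II}}c_F\ \Big/\prod_{F\text{ of type I}}c_F .
\end{equation}
Any two systems of coefficients satisfying (\ref{q}) differ by rescaling the diagonal arrows of $e$. If only one type occurs, we are left with a single term $r(a-P)$ up to a scalar, where $P$ is a multiple of a longer path. This is a trivial summand, since $a\mapsto a-P$ is an automorphism of the completed path algebra.

Thus $Q(\widetilde x)$ is the quiver of \cite{A17}, except that we keep any $2$-cycles that the potential does not cancel. The faces are the $\al\bar\be$-cycles of that paper, and (\ref{q}) is its twisted cohomology class. This description has several consequences.

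\begin{itemize}
\item The QP is unchanged by rotating $x$, and by reversing $e$ while inverting $q_e$.
\item Rescaling a horizontal arrow changes $(q_e)$ by the coboundary at one vertex. So only the class $q\in H^1(\Gamma,\CC^\times)$ matters.
\item Reading $x$ backwards and changing the signs of all letters gives the same QP, with $q$ inverted. We call this the \emph{mirror symmetry}.
\end{itemize}

\subsection{Braid relations.}
Part (i) of Theorem \ref{main} follows from the three lemmas below and the mirror symmetry. In the computations we use (\ref{W}), number the gaps of the fragment being changed from $0$, and omit the terms that do not change.

\begin{lemma}
Exchanging two adjacent commuting letters on different perches does not change $(Q(\widetilde x),W_x)$.
\end{lemma}

\begin{proof}
If the two perches are joined by an edge, the letters have opposite signs, hence the same type. So all runs are unchanged.
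\end{proof}

\begin{lemma}
The exchange $s_{\bar\al}s_\al\to s_\al s_{\bar\al}$ is a mutation at the chamber $k$ between the two letters.
\end{lemma}

\begin{proof}
Orient all edges at $\al$ towards $\al$, and let $f,g$ be the two horizontal arrows. Each such edge contributes $r_1(a_1-fa_0)+r_2(ga_2-a_1)$, which cancels to $r(ga_2-fa_0)$. Now $f,g$ are the arrows entering $k$, and the arrows $r$ are those leaving it. Premutation followed by $\bar g\mapsto-\bar g$ gives
$$
[rf](\bar f\bar r-a_0)+[rg](a_2-\bar g\bar r).
$$
This is (\ref{W}) for $s_\al s_{\bar\al}$, with horizontal arrows $\bar f,\bar g$ and with $a_1=\bar r$.
\end{proof}

\begin{lemma}\label{aba}
If $C_{\al\be}=-1$, the exchange $s_\al s_\be s_\al\to s_\be s_\al s_\be$ is a mutation at the chamber $k$ between the two letters $s_\al$.
\end{lemma}

\begin{proof}
Let $f,h,g$ be the horizontal arrows of the three letters. For all edges other than the one joining $\al$ and $\be$, cancel the arrows $a_1,a_2$. The contribution of these edges then involves the $\al$-arrows only through their product, and we write it as $U(fg,h)$. Orient the remaining edge from $\al$ to $\be$, cancel $a_1$, and put $c=a_2$. The potential becomes
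$$
r(hc-a_0f)+r'(a_3-cg)+U(fg,h).
$$
The arrows $r,g$ enter $k$ and the arrows $c,f$ leave it. The premutation is
$$
[cr](h+\bar r\bar c)+[fr](\bar r\bar f-a_0)+r'(a_3-[cg])+\bar g(\bar c[cg]+\bar f[fg])+U([fg],h).
$$
Cancel the pairs $([cr],h)$ and $(r',[cg])$, and change the signs of $\bar c$ and $\bar g$. We get
$$
[fr](\bar r\bar f-a_0)+\bar g(\bar ca_3-\bar f[fg])+U([fg],\bar r\bar c).
$$
This is (\ref{W}) for $s_\be s_\al s_\be$ after the analogous cancellations, with horizontal arrows $\bar r,[fg],\bar c$ and with $a_1=\bar f$.
\end{proof}

\section{Jacobian algebras of primitive potentials.}

If all letters on some perch have the same sign, that perch is an oriented cycle on which the potential vanishes. Then $W_x$ is degenerate and not Jacobi-finite, and (D) and (A) both fail. So in sections 4 and 5 we assume that \emph{both signs occur on every perch}.

Give horizontal arrows degree $0$ and diagonal arrows degree $1$. Then $W_x$ has degree $2$, every oriented cycle has degree $\geq2$, and there are finitely many paths of each degree. Hence $J$ is locally finite, and is the uncompleted Jacobian algebra of (\ref{W}).

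The bi-infinite word $\cdots xxx\cdots$, with gaps $t\in\ZZ$, defines in the same way a $\ZZ$-covering of our QP. Let $J_\infty$ be its Jacobian algebra. Choose a lift of every chamber, lifting $(\al,0)$ to $(\al,0)$. The winding of an arrow is the number of periods by which its lift, started at the chosen lift of its source, misses the chosen lift of its target.

\subsection{Reflection functors.}
The preprojective algebra $\La$ of $\Gamma$ is generated by the vertices and by arrows $a_e:\al\to\be$, $a_e^*:\be\to\al$ for the edges $e:\al\to\be$, subject to $\sum(a_ea_e^*-a_e^*a_e)=0$. It is finite-dimensional exactly when $\Gamma$ is Dynkin. For a $\La$-module $V$, the relation at $\ga$ says that
$$
V_\ga\xrightarrow{\ \out\ }\widetilde V_\ga\xrightarrow{\ \inn\ }V_\ga
$$
is a complex, where $\widetilde V_\ga$ is the sum, over the edges at $\ga$, of the spaces at their other ends. The module $T_\ga V$ is obtained by replacing $V_\ga$ with $\operatorname{coker}(\out)$. Its map $\inn$ is the projection, and its map $\out$ is induced by $\out\circ\inn$. The old map $\inn$ induces a homomorphism $\pi:T_\ga V\to V$. For $u=s_{\ga_1}\cdots s_{\ga_n}$ put $T_u=T_{\ga_n}\cdots T_{\ga_1}$.

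We identify vertices with simple roots and dimension vectors with elements of the root lattice, and write $(\,,)$ for the form given by $C$. We use these facts.

\begin{enumerate}[label=(R\arabic*)]
\item The functor $T_\ga$ is the tensor product with the ideal generated by the vertices other than $\ga$, so it is right exact. On finite-dimensional modules the $T_\ga$ satisfy the braid relations \cite[\S2]{BK}. From the definition, $T_\ga S_\ga=0$, the module $T_\ga V$ has no quotient $S_\ga$, and $\pi$ is onto if $V$ has no quotient $S_\ga$.
\item For finite-dimensional modules \cite[Lemma 1]{CB},
$$(\dim V,\dim V')=\dim\Hom(V,V')+\dim\Hom(V',V)-\dim\Ext^1(V,V').$$
\item Let $\Gamma$ be affine. Then $\La$ is $2$-Calabi--Yau and has polynomial growth. The derived functor $\mathbb T_\ga$ is an autoequivalence of $D^b(\operatorname{mod}\La)$, acts on dimension vectors by $s_\ga$, and equals $T_\ga$ on modules with $\out$ injective. If $u$ is reduced, $T_u\La\to\La$ is injective. If $s_\al u$ is reduced, $\dim T_uS_\al=u^{-1}\al$. See \cite{IR,BIRSc,SY}.
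\end{enumerate}

For $u\in B_\Gamma$, let $L(u)$ and $R(u)$ be the sets of $\al$ such that $s_\al$ divides $u$ on the left and on the right. The induction in the next lemma is that of the chains of Brieskorn and Saito \cite{BS}.

\begin{lemma}\label{chain}
We have $T_uS_\al=0$ if and only if $\al\in L(u)$. If $\Gamma$ is Dynkin, then $T_u\La=0$ if and only if $\Delta$ divides $u$.
\end{lemma}

\begin{proof}
If $\al\in L(u)$, use (R1). Let $\al\notin L(u)$ and $u=s_\ga u'$, and argue by induction on the length. We have $T_\ga S_\al\twoheadrightarrow S_\al$, so we are done if $\al\notin L(u')$. Otherwise $u=s_\ga s_\al u''$. Then $\ga$ is adjacent to $\al$, and $T_\al T_\ga S_\al\twoheadrightarrow S_\ga$. If $C_{\al\ga}=-1$, the braid relation shows that $\ga\notin L(u'')$, and we are done.

If $C_{\al\ga}\leq-2$, then $s_\al,s_\ga$ have no common multiple \cite{BS}. Write $u=vu'''$, with $v$ the longest left divisor of the form $s_\ga s_\al s_\ga\cdots$. Let $\be\in\{\al,\ga\}$ be the vertex that does not end $v$, so that $\be\notin L(u''')$. The module $T_vS_\al$ is supported on $\{\al,\ga\}$. It is nonzero, because at each step the new space has dimension at least twice that of the other space minus that of the old one, so the dimensions increase. By (R1) it has the quotient $S_\be$, and induction applies again.

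In the Dynkin case $\La$ has a finite filtration by the $S_\al$, each of which is a quotient of $\La$, and $\Delta$ is the least common multiple of the $s_\al$.
\end{proof}

\subsection{Representations.}

\begin{lemma}\label{reps}
A $J_\infty$-module is the same as a collection of $\La$-modules $V_t$, $t\in\ZZ$, together with a homomorphism $h_p:V_\so\to V_\ta$ for each letter $x_p$, such that the following holds. If $x_p$ lies on the $\ga$-perch, then $h_p$ is the identity away from $\ga$, and at $\ga$
\begin{equation}\label{mesh}
\inn_{V_\so}\circ\out_{V_\ta}=0 .
\end{equation}
A $J$-module is such a collection which is $N$-periodic up to the automorphism $a_e\mapsto q_ea_e$, $a_e^*\mapsto q_e^{-1}a_e^*$ of $\La$.
\end{lemma}

\begin{proof}
For a letter $x_p$ and an edge $e:\al\to\be$, put $a^*_{e,\so}=r_{e,p}h_{p,\be}$ and $a^*_{e,\ta}=h_{p,\al}r_{e,p}$. The derivative of (\ref{W}) with respect to $a_{e,t}$ says that the two letters next to $t$ define the same $a^*_{e,t}$. One of $h_{p,\al},h_{p,\be}$ is an identity, so giving $r_{e,p}$ is equivalent to giving $a^*_{e,\so}$ and $a^*_{e,\ta}$ intertwined by $h_p$. The derivative with respect to $r_{e,p}$ says that $h_p$ intertwines the maps $a_e$. The derivative with respect to $h_p$ is (\ref{mesh}).

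Composing (\ref{mesh}) with $h_p$ gives the preprojective relation at $\ga$ in the two gaps next to $p$. Letters on other perches carry this relation along the whole chamber.
\end{proof}

By (\ref{mesh}), the map $\inn_{V_\so}$ induces a homomorphism $g_p:T_\ga V_\ta\to V_\so$, which is the identity away from $\ga$ and satisfies $h_pg_p=\pi$. Walk from a gap $s$ to a gap $t$, using $h_p$ or $g_p$ at each letter according to the direction. This gives a homomorphism
$$
\phi_{s,t}:T_{u(s,t)}V_s\longrightarrow V_t .
$$
Here $u(s,t)$ lists, in the order met, the positive letters passed if $s\leq t$, and the negative letters passed if $s\geq t$. Put $\ep_t=\sum_\al(\al,t)$.

\begin{proposition}\label{jac}
We have $\ep_tJ_\infty\ep_s\cong T_{u(s,t)}\La$, and hence
$$\ep_tJ\ep_s\cong\bigoplus_{n\in\ZZ}T_{u(s,t+nN)}\La .$$
In any $J_\infty$-module, the submodule generated by a $\La$-submodule $U\subset V_s$ is given at the gap $t$ by the image of $T_{u(s,t)}U$ under $\phi_{s,t}$.
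\end{proposition}

\begin{proof}
Given a $\La$-module $X$, define a $J_\infty$-module $\operatorname{Ind}_sX$ by putting $V_s=X$ and moving away from $s$ in both directions. When passing from $\so$ to $\ta$, put $V_\ta=V_\so$ and $h_p=\operatorname{id}$. When passing from $\ta$ to $\so$, put $V_\so=T_\ga V_\ta$ and $h_p=\pi$. Relation (\ref{mesh}) holds in both cases.

Let $(V_t')$ be another module. A homomorphism $X\to V'_s$ extends letter by letter, through the maps $h_p$ and $g_p$ of $V'$. The extension is unique, because each new space is generated by the preceding ones. So $\operatorname{Ind}_s$ is left adjoint to $V'\mapsto V'_s$. Therefore $\operatorname{Ind}_s\La=J_\infty\ep_s$, and the submodule generated by $U$ is the image of $\operatorname{Ind}_sU$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}(ii).}
By Proposition \ref{jac}, the algebra $J$ is finite-dimensional if and only if $\La$ is finite-dimensional and $T_{u(s,t)}\La=0$ for large $|t-s|$. A positive braid is divisible by $\Delta$ as soon as it has $\Delta$ as a factor, and $\Delta$ is invariant under reversal. So by Lemma \ref{chain} this condition is (D). Non-degeneracy follows from Lemma \ref{twocycle}. \qed

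\section{Non-degenerate primitive potentials.}

\subsection{Finite type.}
Condition (D) passes to powers of $b$, so its sufficiency in part (iii) follows from part (ii).

\medskip
\noindent\emph{Proof of Theorem \ref{main}(iv).}
A cycle of winding $n\neq0$ visits a chamber $(\al,0)$. After rotation it lies in $T_{u(0,nN)}\La$, which is zero by Lemma \ref{chain}. A cycle of winding $0$ is an element of positive degree in some $\ep_tJ_\infty\ep_t=\La$. For Dynkin $\Gamma$ in characteristic zero, every such element is a sum of commutators \cite{MOV,EE}. Hence $W_x$ is rigid.

For $\Gamma=A_1$ the quiver is acyclic, so let $\Gamma\neq A_1,A_2$. Uniqueness is invariant under mutation, so we may choose the word. Let $c',c''$ be the products of the generators in the two classes of a bipartition of $\Gamma$. Then $\Delta=c'c''c'\cdots$, where the number of factors is the Coxeter number, which is at least $4$. So we may assume that, for each edge $\{\al,\be\}$, the word $x$ has an alternating subsequence of four letters $s_\al,s_\be$, and one of four letters $s_{\bar\al},s_{\bar\be}$.

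We claim that the cycles of degree $2$ in $Q(\widetilde x)$ are the faces. Such a cycle consists of two horizontal paths, on adjacent perches $\al$ and $\be$, and two diagonal arrows. A horizontal path running to the right passes no positive letter of its perch. If the winding were positive, the circle would be a union of two arcs, one without $s_\al$ and one without $s_\be$. The alternating subsequence forbids this, and negative winding is excluded in the same way. For winding $0$, the two paths traverse the same arc in opposite directions, so the letters of that arc form a run. This proves the claim.

Since $\Gamma$ is a tree, all other cycles have degree $\geq4$. A chord of a face would close up with part of that face to a cycle of degree $\leq3$. This would be a second face of the same edge, sharing at least two arrows with the first. That is impossible when there are at least four runs. So the faces are chordless.

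Let $W'$ be non-degenerate. By (Q2) it contains every face, and since $H^1(\Gamma,\CC^\times)$ is trivial we may rescale so that $W'=W_x+W_d+\cdots$, where $W_d$ has degree $d\geq4$ and the dots have higher degree. By rigidity, $W_d$ is cyclically equivalent to $\sum_aP_a\,\partial_aW_x$, with $P_a$ of degree $\deg a+d-2$. The automorphism $a\mapsto a-P_a$ removes $W_d$ and otherwise changes only terms of degree $>d$. Repeat this step. The composites converge to a right-equivalence from $W'$ to $W_x$. \qed

\subsection{Affine type.}
Let $\Gamma$ be affine, with primitive positive imaginary root $\delta$. The real roots are the lattice vectors $d$ with $(d,d)=2$. An element $w$ of the Weyl group is \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\geq1$. Translations are straight.

\begin{theorem}\label{affine}
Let $b_+,b_-$ be the lifts of straight elements $w_+,w_-$. Suppose that neither $w_+$ nor $w_-$ has a finite orbit consisting of pairwise orthogonal real roots. Then $W_b$ is non-degenerate.
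\end{theorem}

A fixed real root counts as such an orbit. Hence $w_\pm\neq1$, so they have infinite order and involve every generator. A regular translation has no finite orbits of real roots, and its powers are regular. So the theorem gives the sufficiency of (A).

\medskip
\noindent\emph{Example:} A Coxeter element $c$ is straight \cite[\S3]{HN}, and the only lattice vectors it fixes are the multiples of $\delta$. The sum of a finite orbit is therefore isotropic, and the theorem applies to $b=(c,c)$. If $|\Pi|\geq3$, then $c$ is not a translation, and by Theorem \ref{main}(iii) some $W_{b^m}$ is degenerate.

\medskip
To prepare for the proof, consider any periodic word whose positive letters in one period spell a reduced word for a straight element $w$. Choose $m\geq1$ so that $w^m$ is a translation, and define linear forms $\theta_t$ by
$$u(t,t+mN)^{-1}d=d+\theta_t(d)\,\delta .$$
They are periodic in $t$ and do not change at negative letters. At a letter $x_p=s_\ga$ we have $\theta_p=\theta_{p-1}\circ s_\ga$ and, because the word is reduced, $\theta_{p-1}(\ga)<0<\theta_p(\ga)$.

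Let $\mathcal R_t$ be the category of finite-dimensional $\La$-modules $V$ with $\theta_t(V)=0$ and $\theta_t(U)\geq0$ for all submodules $U$. It is abelian and closed under extensions, and its simple objects are called \emph{stable}. For $x_p=s_\ga$, the map $\out$ at $\ga$ is injective on objects of $\mathcal R_{p-1}$, and $T_\ga:\mathcal R_{p-1}\to\mathcal R_p$ is an exact equivalence \cite{SY}.

\begin{lemma}\label{flow}
Let $U_t$, $t\geq t_0$, be $\La$-modules of bounded dimension, with $U_p\cong U_{p-1}$ at negative letters. At each letter $x_p=s_\ga$, suppose that $\out$ is injective on $(U_{p-1})_\ga$, and that $U_p$ is the quotient of $T_\ga U_{p-1}$ by a submodule supported at $\ga$. Then $\theta_t(U_t)$ is non-increasing, drops whenever the quotient is proper, and is eventually zero.
\end{lemma}

\begin{proof}
We have $\dim U_p=s_\ga\dim U_{p-1}-c\ga$, where $c$ is the dimension of the submodule. So the value drops by $c\,\theta_p(\ga)$. It is bounded, so eventually $c=0$ at every letter. From then on $\dim U_{t+mN}=\dim U_t+\theta_t(U_t)\delta$, and boundedness forces $\theta_t(U_t)=0$.
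\end{proof}

Return to $b$ as in Theorem \ref{affine}. Let $\Phi$ be the autoequivalence of $\mathcal R_0$ given by $T_{b_+}$ and the twist by $q$. A pair $(V,\varphi)$, with $V\in\mathcal R_0$ and $\varphi:\Phi V\to V$ an isomorphism, defines a $J$-module: take $\operatorname{Ind}_0V$ on the gaps $0,\dots,N$, and close it up by $\varphi$. This construction is exact. Multiplying $\varphi$ by a scalar $c$ corresponds to the operation $\otimes c$.

\begin{lemma}\label{simples}
Up to the mirror symmetry, every simple mobile $J$-module comes from a pair $(V,\varphi)$. The algebra $J$ is separated and has polynomial growth.
\end{lemma}

\begin{proof}
View a finite-dimensional $J$-module $M$ as a periodic $J_\infty$-module $(V_t)$. Let $M^{\to}$ be given at the gap $t$ by $\im\phi_{s,t}$ for $s\ll t$, and define $M^{\leftarrow}$ symmetrically. Let $M^0$ consist of the vectors that generate a $J_\infty$-submodule vanishing at all gaps $t\gg0$. By Proposition \ref{jac}, these three are $J$-submodules.

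Suppose $M^\to=M^\leftarrow=0$. The cokernels of the $\phi_{s,t}$ are always filtered by the $S_\al$, so the $V_t$ are nilpotent $\La$-modules. The space $\ep_tJ_\infty\ep_s$ acts by zero for large $|t-s|$, and in any case it is a finitely generated graded $\La$-module. So all elements of high degree act by zero, and $M$ is filtered by the $S_i$.

Now let $M$ be simple mobile. By symmetry we may assume $M=M^\to$, and then $M^0=0$. The first equality says that every $\phi_{p-1,p}$ is onto. The second shows that $h_p$ is injective at negative letters, and that $\out$ is injective on $(V_{p-1})_\ga$ at letters $x_p=s_\ga$, since their kernels lie in $M^0$. Apply Lemma \ref{flow} to the periodic sequence $V_t$. We find that $\theta_t(V_t)=0$ and that all $\phi_{p-1,p}$ are isomorphisms. Apply it next to the submodule generated by a $\La$-submodule $U\subset V_0$. We find that $\theta_0(U)\geq0$. So $M$ comes from a pair.

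Let $F$ be an extension between this $M$ and $S_k$. It differs from $M$ by one extra dimension in the chamber $k$. Suppose first that $M$ is the submodule, and let $x_p$ be the letter at the right end of $k$. If it is negative, $h_p$ maps $F_k$ to a space of dimension $\dim M_k$. If it is positive, $\out$ maps $F_k$ to the kernel of $\inn_{V_p}$, which has that dimension too. Either map has a kernel, so $F^0\neq0$ and $F=M\oplus F^0$.

Suppose next that $M$ is the quotient, and let $x_p$ be the letter at the left end of $k$. For $F$, the source of $\phi_{p-1,p}$ has dimension $\dim M_k$ on this perch, so the map is not onto. Thus $F^\to$ is a proper submodule mapping onto $M$, and $F$ splits again. So $J$ is separated.

Finally, by (R3) each $\ep_tJ_\infty\ep_s$ embeds in $\La$ with degrees preserved, and a path of degree $d$ spans $O(d)$ periods. So $J$ has polynomial growth.
\end{proof}

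\noindent\emph{Proof of Theorem \ref{affine}.}
Suppose $W_b$ is degenerate, and take $(Q',W')$ and $i,j$ from Lemma \ref{twocycle}. The path algebra on $\{i,j\}$ is a quotient of $J'$, so it has polynomial growth. Hence there is exactly one arrow in each direction. Let $n$ be the winding of this $2$-cycle. Let $M'$ be the simple mobile module with $\CC$ at $i$ and $j$ and both arrows equal to $1$. By Lemmas \ref{separated} and \ref{simples}, it corresponds to a simple $J$-module $M$, which we may assume comes from a pair $(V,\varphi)$.

If $n=0$, all elements of large winding would kill $M'$. By (Q3) and (\ref{span}) they would kill $M$, contradicting $M=M^\to$. So $n\neq0$.

We claim that $\Ext^1_\La(V,V)=0$. Otherwise, choose an eigenvector of the automorphism of this space induced by $\Phi$ and $\varphi$. It is a non-split extension $X$ of $V$ by $V$, which underlies an extension of pairs. So we have an exact sequence
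$$0\to M\otimes c\to F\to M\to0,\qquad c\in\CC^\times,$$
in which $F$ has the $\La$-module $X$ at gap $0$. The corresponding $J'$-module is a representation of the $2$-cycle by invertible $2\times2$ matrices. It is isomorphic to $M'\otimes D$, where $D$ is an $n$-th root of their product. Hence $F\cong M\otimes D$ and $X\cong V\oplus V$. But an extension of finite-dimensional modules splits if its middle term is isomorphic to the sum of its ends. This proves the claim.

The socle of $V$ in $\mathcal R_0$ is preserved by $\varphi$, so it defines a submodule of $M$. Hence $V$ is a direct sum of stable modules, and $\Phi$ permutes their isomorphism classes. By the claim and (R2), the dimension vectors of these classes are pairwise orthogonal real roots. They are permuted by $w_+$, contrary to the hypothesis. \qed

\section{Degenerate primitive potentials.}

In this section $\Gamma$ has no multiple edges.

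\begin{definition}
A braid $u\in B_\Gamma$ is \textbf{good} if there is $v\in B_\Gamma$ such that $(u,v)$ involves every vertex and, for every $m\geq1$, the potential of $(u^m,v^m)$ is non-degenerate for some $q$.
\end{definition}

By the mirror symmetry, the necessity in Theorem \ref{main}(iii) is a consequence of the following statement.

\begin{theorem}\label{good}
Let $u$ be good. Then either $\Gamma$ is Dynkin and $\Delta$ divides a power of $u$, or $\Gamma$ is affine and $u$ is the lift of a regular translation.
\end{theorem}

We first find an obstruction to being good, and then treat the three kinds of graphs in turn.

\subsection{The obstruction.}

\begin{lemma}\label{moves}
A good braid involves every generator. Goodness is preserved by taking powers, by cyclic shifts $u_1u_2\to u_2u_1$, by contractions $u_1s_\al s_\al u_2\to u_1s_\al u_2$, and by deleting from a word all letters outside a connected full subgraph.
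\end{lemma}

\begin{proof}
The first statement was noted at the start of section 4. Powers are clear. For cyclic shifts, rotate the word and use Theorem \ref{main}(i). Deleting letters restricts the QP to some of its perches, so (Q1) applies. For a contraction, let $f,g$ be the two horizontal arrows and $k$ the chamber between them. After cancellation as in Lemma \ref{aba}, these are the only arrows at $k$, and the potential has the form $U(fg)$. Mutating at $k$ and deleting $k$ leaves $U([fg])$, the potential of the contracted word.
\end{proof}

The next proof makes a chosen vertex a sink with respect to a subquiver, as for the optimized seeds of \cite{GHKK}.

\begin{lemma}\label{return}
If $T_uS_\al$ has a quotient $S_\al$ for some $\al$, then $u$ is not good.
\end{lemma}

\begin{proof}
Suppose $u$ is good, with partner $v$. The hypothesis passes to powers of $u$ by right exactness. So we may assume that every generator occurs at least four times in both $u$ and $v$. Let $x$ consist of a word for $u$, between gaps $0$ and $n$, followed by the negative letters. On the $\al$-perch the negative letters give a path
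$$(\al,n)\to k_1\to\cdots\to k_l\to(\al,0),\qquad l\geq3.$$
Let $Z$ consist of $(\al,0)$, $(\al,n)$ and all chambers whose gaps lie strictly between $0$ and $n$. Restrict the QP to $Z\cup\{k_1,\dots,k_l\}$; it is non-degenerate by (Q1). The only arrows at the $k_i$ are now those displayed, and they do not occur in the potential. Mutations in $Z$ do not affect the arrows $k_i\to k_{i+1}$, and do not introduce them into the potential.

Let $\widehat J_0$ be the Jacobian algebra of the further restriction to $Z\cup\{k_1,k_l\}$. We claim that $k_1\widehat J_0k_l\neq0$. Divide $\operatorname{Ind}_0S_\al$ by the submodule generated at gap $n$ by the kernel of $T_uS_\al\to S_\al$. By Proposition \ref{jac}, the quotient has $V_0=V_n=S_\al$, and $\phi_{0,n}$ is onto. Keep its part on the gaps $0,\dots,n$. Put $\CC$ at $k_1$ and $k_l$, joined to $(\al,n)$ and $(\al,0)$ by isomorphisms, and put zero elsewhere. By Lemma \ref{reps} this is a $J$-module. It is supported on $Z\cup\{k_1,k_l\}$, and some path from $k_l$ to $k_1$ acts nontrivially on it. The restricted graded algebra embeds in its completion, so the claim follows.

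The quiver on $Z$ is the unfrozen part of the Fock--Goncharov quiver of the linear word $s_\al us_\al$, and its opposite belongs to the reversed word. Such quivers have maximal green sequences, for every generalized Cartan matrix \cite[\S4]{SW}. The vertex $k_l$ is attached to $Z$ by one arrow, as a framing vertex is. So there is a sequence of mutations in $Z$ after which no arrow goes from $k_l$ to $Z$. By (Q3) the claim still holds, so there is now an arrow $k_l\to k_1$. The restriction to $\{k_1,\dots,k_l\}$ then has a $2$-cycle, or has an oriented cycle and zero potential. This contradicts (Q1) and (Q2).
\end{proof}

\subsection{Finite type.}
Suppose that $u$ is good and that no power of $u$ is divisible by $\Delta$. We use the standard properties of the left greatest common divisor $\wedge$ \cite{BS}. The left divisors of $\Delta$ are the lifts of elements of the Weyl group, and $(yz)\wedge\Delta=(y(z\wedge\Delta))\wedge\Delta$.

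Put $u_0=u$. Let $d_i\neq\Delta$ be the value of $u_i^n\wedge\Delta$ for large $n$. Then $d_i=(u_id_i)\wedge\Delta$, so $u_{i+1}=d_i^{-1}u_id_i$ is a positive braid of the same length. High powers of $u_{i+1}$ are cyclic shifts of powers of $u_i$. Hence some power of $u_{i+1}$ is good, and none is divisible by $\Delta$. The sequence $u_i$ is eventually periodic, so after renumbering we may assume $u_l=u_0$ with $l\geq1$.

We have $L(d_{i+1})\subset R(d_i)$. Otherwise some $d_is_\al$ would divide both $\Delta$ and a power of $u_i$. The product $z=d_0\cdots d_{l-1}$ commutes with $u_0$ and divides its high powers on the left, hence also on the right. So a sufficiently high good power $U$ of $u_0$ satisfies
$$
L(U)=L(d_0)\subset R(d_{l-1})\subset R(U),\qquad L(U)\neq\Pi .
$$
Let $\al\notin L(U)$. By Lemma \ref{chain} the module $T_US_\al$ is nonzero, so it has a quotient $S_{\al'}$. By (R1) we have $\al'\notin R(U)$, and so $\al'\notin L(U)$. Iterating $\al\mapsto\al'$, we come back to a vertex already visited. Thus a power of $U$ violates Lemma \ref{return}. This proves Theorem \ref{good} in finite type.

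\subsection{Affine type.}
Realize the Weyl group as a reflection group in Euclidean space, with base alcove $A_0$. Walls correspond to pairs of opposite real roots, and we take roots of the finite root system as their normal vectors. We use the same symbol for an element and its lift.

\begin{lemma}\label{singular}
Let $K\subsetneq\Pi$, let $y$ be a positive braid in the generators from $K$, and let $z$ be a straight element permuting the simple roots in $K$. If a positive power of $z$ fixes a real root, then $yz$ is not good.
\end{lemma}

\begin{proof}
Some power $\tau$ of $z$ is a translation that fixes a real root and all roots in $K$. So there is a $\tau$-invariant wall. Let $P\supset A_0$ be a component of the complement of all such walls. It is a product of simplices and an affine space, so its bounding walls have no common point. The walls of the roots in $K$ do have a common point. Hence some alcove $gA_0\subset P$ has a face, of type $\al$ say, on a $\tau$-invariant wall that is not the wall of a root in $K$.

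Replace $g$ by $\tau^jg$ with $j$ large. Then every wall separating $A_0$ from $gA_0$ is crossed in the direction of $\tau$. So $\tau^n=gg'$ with lengths adding, for some large $n$. The product $g'g$ is a conjugate translation, so it has the same length and is also reduced. It fixes $\al$. Put $X=T_{g'}S_\al$. By (R3) we have $T_gX=S_\al$, and $\dim T_gS_\be=g^{-1}\be$ for $\be\in K$.

If $X$ had a quotient $S_\be$ with $\be\in K$, then $T_gS_\be$ would be a quotient of $S_\al$. This would give $g\al=\be$, which we have excluded. By (R1), therefore, $T_{y'}X\twoheadrightarrow X$ for every positive braid $y'$ in the generators from $K$. Now a power of $yz$ equals $gg'y'$ for some such $y'$, and its cyclic shift $g'y'g$ satisfies
$$T_{g'y'g}S_\al=T_gT_{y'}X\twoheadrightarrow T_gX=S_\al .$$
Lemmas \ref{moves} and \ref{return} finish the proof.
\end{proof}

Next let $u$ be a reduced word of length $N$ for a regular translation, repeated periodically. The forms $\theta_t$ vanish on no real root. We use the derived McKay correspondence in the following form. The stable objects of $\mathcal R_0$ of dimension $\delta$ have a fine moduli space $Y$. It is the minimal resolution of the Kleinian singularity, and the simple $\La$-modules form a dense open subset of it. There is an equivalence $D^b(\operatorname{mod}\La)\simeq D^b(\operatorname{coh}Y)$ taking these stable modules to the corresponding skyscraper sheaves. See \cite{KV,BKR}, and \cite{SY} for the passage between generic stability conditions.

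For $E\in Y$ put $E_t=T_{u(0,t)}E$, with the maps $h_p=\pi:E_p\to E_{p-1}$. We record two properties.

\begin{enumerate}[label=(E\arabic*)]
\item $E_{t+N}\cong E_t$. Indeed, each step takes the cokernel of a fibrewise injective map of vector bundles, so $T_u$ defines a morphism $Y\to Y$. On simple modules every $\pi$ is invertible, so this morphism is the identity.
\item If $U\subset E_s$ is a nonzero submodule, then $T_{u(s,t)}U\to E_t$ is onto for large $t$. Indeed, the images $U_t$ stay nonzero because the maps $\out$ are injective. By Lemma \ref{flow} we eventually have $\theta_t(U_t)=0$, and $E_t$ is stable.
\end{enumerate}

\begin{lemma}\label{point}
Let $s_\al ys_{\al'}$ be a factor of a power of $u$, with outer letters in positions $p<p'$. Suppose that either $\al=\al'$ and $s_\al$ does not occur in $y$, or $(y^{-1}\al,\al')\neq0$. Then there is $E\in Y$ for which neither $h_p$ nor $h_{p'}$ is invertible.
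\end{lemma}

\begin{proof}
We have $\RHom(\mathbb T_yS_\al,S_{\al'})\neq0$. In the first case this is because $T_yS_\al\twoheadrightarrow S_\al$, and in the second the Euler characteristic is nonzero. Hence the objects $\mathbb T_{u(0,p)}^{-1}S_\al$ and $\mathbb T_{u(0,p'-1)}^{-1}S_{\al'}$ have a common point $E\in Y$ in their supports. This means that $\RHom(E_p,S_\al)\neq0$ and $\RHom(E_{p'-1},S_{\al'})\neq0$.

If $h_p$ were invertible, then $E_p\cong E_{p-1}$ would have $S_\al$ neither as a quotient nor as a submodule. Since $(\delta,\al)=0$, the Calabi--Yau property and (R2) would give $\RHom(E_p,S_\al)=0$. The same argument applies to $h_{p'}$.
\end{proof}

\begin{lemma}\label{doubled}
Let $\tau$ be a regular translation, and let $s$ be a generator dividing $\tau$ on the left. Then the braid $\tau s$ is not good.
\end{lemma}

\begin{proof}
Suppose it is good. Then so is $\tau^ns$ for all $n\geq1$, being obtained from $(\tau s)^n$ by contractions. Let $\mu$ be the vector of $\tau$. For alcoves $A=gA_0$ and $B=g'A_0$, let $[A,B]$ be the lift of $g^{-1}g'$. Write $A\preceq B$ if all walls between them are crossed, from $A$ to $B$, in the direction of $\mu$. If $A\preceq B\preceq B'$, then $[A,B][B,B']=[A,B']$. By regularity, $A\preceq\tau^nB$ for large $n$.

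Put $v_n(A)=[sA,\tau^nA]$, so that $v_n(sA_0)=\tau^ns$. Let $\rho$ be the normal of the mirror of $s$ with $(\mu,\rho)>0$. Follow a ray of direction $\rho$ from a generic point of $sA_0$. Suppose it passes from $A$ to $A'$ through a face of type $\al$, with outward normal $\nu$. Then $(\rho,\nu)>0$, so
$$(\mu,s\nu)=(\mu,\nu)-(\rho,\nu)(\mu,\rho)<(\mu,\nu).$$
If both $(\mu,s\nu)$ and $(\mu,\nu)$ are positive, then for large $n$
$$v_n(A)=s_\al[sA',\tau^nA],\qquad v_n(A')=[sA',\tau^nA]s_\al .$$
If both are negative, the same holds with $A$ and $A'$ exchanged. In either case goodness passes from $v_n(A)$ to $v_n(A')$. Continue until $(\mu,s\nu)<0<(\mu,\nu)$, which happens at the latest when $\nu=\rho$. At that point $v_n(A)$ is good for all large $n$, and
$$
sA'\preceq sA\preceq\tau^nA\preceq\tau^nA'\preceq\tau^{2n}sA'.
$$
This chain gives a reduced word $s_\al ys_\al y'$ for a regular translation, with $y=v_n(A)$. The two displayed letters $s_\al$ cross walls with normals $s\nu$ and $\nu$, and $(s\nu,\nu)=2-(\rho,\nu)^2\neq0$.

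So Lemma \ref{point} applies. The kernel of $h_p$ gives a submodule $S_\al\subset E_p$, and the cokernel of $h_{p'}$ gives a quotient $E_{p'-1}\twoheadrightarrow S_\al$. By (E1) and (E2), for large $j$ the braid
$$v=(ys_\al y's_\al)^jy=v_{n+2nj}(A)$$
satisfies $T_vS_\al\twoheadrightarrow S_\al$. This contradicts Lemma \ref{return}.
\end{proof}

We can now prove Theorem \ref{good} in affine type. Apply cyclic shifts and contractions to the good braid $u$ until no further contraction can be reached. The result is the lift of an element $w$, and all its iterated cyclic shifts are reduced.

He and Nie \cite[\S2]{HN} proved that any $w$ can be brought, by steps $w\mapsto sws$ that do not increase the length, to the following form $yz$. For some $K\subsetneq\Pi$, the element $y$ lies in the subgroup generated by $K$, and $z$ is straight, is minimal in its double coset, and permutes the simple roots in $K$. In our case no step can decrease the length, for then a cyclic shift would not be reduced. A nontrivial step preserving the length is a cyclic shift. So $yz$ is good.

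By Lemma \ref{singular}, no positive power of $z$ fixes a real root. Thus $K=\varnothing$, and a power of $z$ is a regular translation. The linear part of $z$ fixes the vector of this translation, so it is trivial, and $z$ is itself a regular translation. If a contraction had been used, then just before the last one we would have had, up to a cyclic shift, a braid $\tau s$ as in Lemma \ref{doubled}. So none was used, and $u$ is the lift of a conjugate of $z$.

\subsection{Other graphs.}
It remains to show that there is no good braid when $\Gamma$ is neither Dynkin nor affine. Choose an affine full subgraph $\Gamma_0$, taking a shortest cycle unless $\Gamma$ is a tree. Choose a vertex $\ga\notin\Gamma_0$ adjacent to it. By Lemma \ref{moves} we may assume that $\Gamma=\Gamma_0\cup\{\ga\}$. By the choice of $\Gamma_0$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The vertex $\ga$ has a single neighbor.
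\item The graph $\Gamma_0$ is a triangle.
\item The graph $\Gamma_0$ is a square and $\ga$ has two opposite neighbors, so $\Gamma=K_{2,3}$.
\end{enumerate}

Let $u$ be a word for a good braid, read cyclically. After squaring, every generator occurs at least twice. By the affine case, the restriction of $u$ to $\Gamma_0$ is a reduced word for a regular translation, and this remains true after braid relations and cyclic shifts in $u$.

Call a letter a \emph{neighbor} if its perch is adjacent to $\ga$. No chamber of the $\ga$-perch contains exactly one neighbor $s_\al$. Otherwise commutations and the relation $s_\ga s_\al s_\ga=s_\al s_\ga s_\al$ would produce $s_\al s_\al$ in the restricted word.

We claim that some chamber of the $\ga$-perch contains two neighbors to which Lemma \ref{point} applies. In case (a), take two consecutive neighbors. In case (b) any two will do, because no two real roots of $\widehat A_2$ are orthogonal.

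In case (c), any of the three vertices of valence two may serve as $\ga$, and we are done if one of their chambers contains the same neighbor twice. None of these chambers is without neighbors, because the restrictions to all three squares are reduced. So otherwise each of them contains each neighbor once, and the letters alternate along every edge. Up to commutations, the restriction to $\Gamma_0$ is then a power of a Coxeter element $c$. As above, this would force $c$ to be a translation, which it is not. The claim is proved.

Take $E$ from Lemma \ref{point}. Regard the $E_t$ as modules for $\Gamma$ that vanish at $\ga$ and do not change at the letters $s_\ga$. In our chamber let $x_p=s_\al$ be the first neighbor, and $x_{p'}=s_{\al'}$ the last, for which $h$ is not invertible. Then $p<p'$. For the gaps $t$ of the chamber, choose covectors $\eta_t$ on $(E_t)_\al$ and vectors $\xi_t\in(E_t)_{\al'}$ such that
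$$
\eta_t=\eta_{t-1}h_t,\qquad h_t\xi_t=\xi_{t-1},\qquad \eta_t\neq0\iff t<p,\qquad \xi_t\neq0\iff t\geq p' .
$$
To do so, take $\eta_{p-1}\neq0$ vanishing on $\im h_p$ and $\xi_{p'}\neq0$ in $\ker h_{p'}$, and transport them outwards by the invertible maps.

For these gaps let $X_t$ be $E_t$ with $\CC$ added at $\ga$. The arrow $\al\to\ga$ acts by $\eta_t$, the arrow $\ga\to\al'$ acts by $\xi_t$, and the other arrows at $\ga$ act by zero. Do the same in one distant translate of the chamber, using (E1), and put $X_t=E_t$ at all other gaps. Since $p<p'$, at least one of $\eta_t,\xi_t$ and at least one of $\eta_{t-1},\xi_t$ is always zero. So the $X_t$ are $\La$-modules and (\ref{mesh}) holds. The maps $h$ at the two ends of the chamber are homomorphisms, because $\xi$ vanishes at its left end and $\eta$ at its right end. Thus the conditions of Lemma \ref{reps} hold. All maps $\phi_{t-1,t}$ are onto; at the left end of the chamber this is because $\eta\neq0$.

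We have $X_p=E_p\oplus S_\ga$. The submodule generated by this $S_\ga$ contains the vectors $\xi_t$, so just after the chamber it is a nonzero submodule of $E_t$. By (E2), if the translate is distant enough, it equals $E_t$ before the translate is reached. From then on it equals $X_t$. In particular, at the translate of the gap $p$ it is $E_p\oplus S_\ga$. So a cyclic shift $v$ of a power of $u$ satisfies $T_vS_\ga\twoheadrightarrow S_\ga$, contradicting Lemma \ref{return}.

\medskip
This completes the proofs of Theorems \ref{good} and \ref{main}.

\end{document}
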